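\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Mac}{\mathsf{Mac}}
\newcommand{\Dia}{\mathrm D}
\newcommand{\Capa}{\mathrm C}
\newcommand{\Vol}{\mathrm V}
\newcommand{\Xt}{\mathrm X}
\newcommand{\Yt}{\mathrm Y}
\newcommand{\rr}{\bar r}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cp}{cap}
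\DeclareMathOperator{\sgn}{sgn}

\title{\normalsize\textbf{A SHORT PROOF OF MACROSCOPIC EQUIVALENCE\\ FOR CRITICAL GAUSSIAN FREE FIELD CLUSTERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We consider sign clusters of the metric graph Gaussian free field on transient weighted graphs below the mean-field regime. Drewitz, Pr\'evost and Rodriguez showed that diameter, capacity and renormalized volume single out the same macroscopic clusters in a ball, and determined the order of their number. We give a shorter proof of this theorem, in the same generality. Its main tool is Dynkin's isomorphism, which replaces a conditioning on a connection by the addition of an independent random walk. Clusters near the boundary of the ball are treated with a Harnack inequality and a Cameron--Martin shift. We also obtain a stretched exponential bound on the probability that a cluster of large diameter has small volume or capacity, valid up to the boundary.
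\end{abstract}

\section{Main results}\label{sec:main}

The subject of this article is critical percolation for the Gaussian free field on metric graphs, a model introduced by Lupu \cite{Lupu}. See \cite{CDarm,CDscaling,DPRarm,DPRvol,Werner} for recent work in low transient dimensions. We give a new proof of the main theorem of Drewitz, Pr\'evost and Rodriguez \cite[Theorem~1.1]{DPR}, restated as Theorem~\ref{T:main} below. No result of \cite{DPR} is used. We do not revisit the applications to loops and scaling limits given there.

\medskip

Let $\G=(G,\lambda)$ be a connected weighted graph, with symmetric weights $\lambda_{x,y}\ge0$ and $\lambda_x=\sum_y\lambda_{x,y}$. Let $d$ be the graph distance; on $\Z^d$ the $\ell^\infty$-distance may be used instead. We write $B(x,r)$ for closed balls, $B(K,r)=\bigcup_{x\in K}B(x,r)$ and $\rr=r\vee1$. Let $g$ be the Green function of the walk with jump rates $\lambda_{x,y}$. We assume that, for some $\alpha,\nu>0$,
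\begin{align}
&\lambda_{x,y}/\lambda_x\ge c&&\text{whenever }\lambda_{x,y}>0,\tag{$p_0$}\label{p0}\\
&cr^\alpha\le\lambda(B(x,r))\le Cr^\alpha&&\text{for }x\in G,\ r\ge1,\tag{$V_\alpha$}\label{V}\\
&c(d(x,y)\vee1)^{-\nu}\le g(x,y)\le C(d(x,y)\vee1)^{-\nu}&&\text{for }x,y\in G.\tag{$G_\nu$}\label{G}
\end{align}
Under $\P$, let $\phi$ be the centered Gaussian field with covariance $g$. Given $\phi$, each edge $\{x,y\}$ is put in the set $E^{\ge0}$ independently, with probability $1-\exp(-2\lambda_{x,y}(\phi_x)_+(\phi_y)_+)$. With $\partial$ denoting the inner vertex boundary, the assumption of low dimension reads
\begin{equation}\label{q}
\sup_{R\ge1}\,\sup_{x\in G}\,R^{\nu/2}\,\P\big(x\text{ is connected to }\partial B(x,R)\text{ in }E^{\ge0}\big)<\infty.
\end{equation}
This is the condition $\sup q<\infty$ of \cite{DPR}. It holds on $\Z^d$ for $d=3,4,5$ \cite{CDarm}, and whenever $\alpha>2\nu$ \cite{DPRarm}. \emph{These four assumptions are in force throughout.}

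We write $\delta(K)$ for the diameter of $K\subset G$ and $\cp(K)$ for its capacity. For $r\ge1$, fix $\Lambda_r\subset G$ such that the balls $B(y,r)$, $y\in\Lambda_r$, cover $G$, the balls $B(y,r/3)$ are disjoint, and $cN^\alpha\le|\Lambda_r\cap B(x,Nr)|\le CN^\alpha$ for all $x\in G$ and $N\ge1$. For $r<1$ let $\Lambda_r=G$. Set
\[
|K|_r=|\{y\in\Lambda_r:B(y,r)\cap K\ne\emptyset\}|,\qquad \Delta=\alpha-\tfrac\nu2 .
\]
Let $\mathcal C_{x,R}$ be the family of components with at least two vertices of the subgraph of $E^{\ge0}$ induced on $B(x,R)$. Its macroscopic members, in each of the three senses, form the sets
\begin{align*}
\Mac^s_{x,R}(\Dia)&=\{K\in\mathcal C_{x,R}:\delta(K)\ge sR\},\\
\Mac^s_{x,R}(\Capa)&=\{K\in\mathcal C_{x,R}:\cp(K)\ge(sR)^\nu\},\\
\Mac^s_{x,R}(\Vol_r)&=\{K\in\mathcal C_{x,R}:(sR/\rr)^\Delta\le|K|_r\le(R/(s\rr))^\Delta\}.
\end{align*}

\begin{The}\label{T:main}
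For all $t\in(0,1]$, $s\in(0,ct^C)$, $r\ge0$, $\Xt,\Yt\in\{\Dia,\Capa,\Vol_r\}$, $x\in G$ and $R\ge C\rr/s$,
\begin{equation}\label{equiv}
\P\big(\Mac^t_{x,R}(\Xt)\subset\Mac^s_{x,R}(\Yt)\big)\ge1-Cs^c.
\end{equation}
In addition, for $\Xt\in\{\Dia,\Capa,\Vol_0\}$,
\begin{equation}\label{count}
\lim_{\eta\to0}\ \inf_{x\in G}\ \inf_{s\in(0,1]}\ \inf_{R\ge C/s}\P\big(\lfloor\eta s^{-\alpha}\rfloor\le|\Mac^s_{x,R}(\Xt)|\le\eta^{-1}s^{-\alpha}\big)=1.
\end{equation}
\end{The}

The difficult part is to pass from large diameter to large volume and capacity. We prove it in the following local form.

\begin{The}\label{T:local}
Let $x,y\in G$, $1\le L\le R$ and $\eps\in(0,1]$. With probability at least $1-C\exp(-c\eps^{-c})$, every $K\in\mathcal C_{x,R}$ that meets $B(y,L)$ and has $\delta(K)\ge L$ satisfies
\[
|K\cap B(y,3L)|\ge(\eps L)^\Delta\quad\text{and}\quad\cp(K)\ge(\eps L)^\nu .
\]
\end{The}

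\begin{Rk}\label{R:earlier}
\begin{enumerate}[1)]
\item (Comparison with \cite{DPR}). The original proof has three substantial inputs. The first is a connection bound in the presence of obstacles. The second is a construction of large clusters by random interlacements and a change of measure, adapted from \cite{DPRvol}. The third is a multiscale analysis of large loops, which is needed to pass from clusters to clusters within a ball. Section~\ref{sec:local} replaces all three. There, a connection becomes an independent walk, and this walk collects volume and capacity before it first leaves a ball. The sharp box-to-box bound comes out of the same computation.

\item (The boundary). The proof of \cite[Proposition~5.1]{DPR} treats a cluster within $B(x,R)$ that avoids $B(x,(1-s)R)$ as being made of loops that avoid $B(x,(1-s)R)$. We were unable to justify this step, since a loop may meet the cluster, leave $B(x,R)$, and reach the smaller ball elsewhere. Section~\ref{sec:layer} therefore uses a different argument, which excludes all long open paths in a thin layer.

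\item (Earlier ideas). Lemma~\ref{L:switch} is an integrated form of Werner's switching identity, whose link with Dynkin's isomorphism is explained in \cite{Werner}. The remark closing \cite[Section~4.1]{DPR} suggests that identity as a possible tool for a special case of one lemma. Cai and Ding use it on $\Z^d$ in \cite{CDtwo,CDsep}, and they obtain the box-counting dimension of the limiting clusters in \cite{CDscaling}. Lemma~\ref{L:seed} follows the second moment argument of \cite{DPRvol}, and repeated trials in annuli appear in \cite{DPRarm,DPR}. The bound \eqref{boxbox} is known \cite{CDarm,DPR}, and so are three-point bounds on $\Z^d$, see e.g.\ \cite{CGLZ}. Lemma~\ref{L:sinh} is a form of the exploration martingale of \cite{LW,DW}. Counting clusters through their vertices, as in Section~\ref{sec:equiv}, is also the method of \cite[Section~6]{DPR}.
\end{enumerate}
\end{Rk}

The article proceeds as follows. Section~\ref{sec:prep} states the published results we use and draws some first consequences. Section~\ref{sec:local} shows that a long cluster has large volume and capacity around each of its vertices. Section~\ref{sec:layer} shows that it cannot stay close to a sphere. Both theorems are deduced in Section~\ref{sec:equiv}.

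Constants $c,C\in(0,\infty)$ depend only on $\alpha$, $\nu$, the constants in \eqref{p0}, \eqref{V}, \eqref{G}, and the supremum in \eqref{q}. They may change from line to line unless they carry a number.

\section{Preparatory material}\label{sec:prep}

\subsection{Random walk estimates}
Our assumptions give $c\le\lambda_x\le C$ \cite[(2.10)]{DPRgeo} and $\nu\le\alpha-2$ \cite{Barlow}. Thus $|B(x,r)|\asymp r^\alpha$ and $\sum_{y\in B(x,r)}g(x,y)\le Cr^{\alpha-\nu}$ for $r\ge1$.

Let $X$ be the discrete-time walk, with law $P_x$ and transition probabilities $\lambda_{x,y}/\lambda_x$. Let $H_A$ and $T_A$ be its entrance time in $A$ and exit time from $A$. For finite $A$, let $e_A$ be the equilibrium measure. It has mass $\cp(A)$ and is carried by $\partial A$. We use three standard facts \cite[Chapter~1]{SzBook}:
\begin{itemize}
\item $P_x(H_A<\infty)=\sum_yg(x,y)e_A(y)$;
\item $1/\cp(A)$ is the minimal energy $\sum_{x,y}\mu(x)g(x,y)\mu(y)$ of a probability $\mu$ on $A$;
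\item (sweeping) if $A\subset V$, the walk started from $e_V$ enters $A$ according to $e_A$.
\end{itemize}
The first fact and \eqref{G} show that there is $C_1\ge1$ such that, for $r\ge1$,
\begin{equation}\label{hit}
P_y\big(H_A<T_{B(x,C_1r)}\big)\ge cr^{-\nu}\cp(A)\quad\text{if }y\in B(x,r),\ A\subset B(x,r).
\end{equation}
Indeed, $A$ is hit with probability at least $cr^{-\nu}\cp(A)$, and it is hit after the exit time with probability at most $C(C_1r)^{-\nu}\cp(A)$. By \cite{GT}, see also \cite[Section~3]{DPRgeo}, we have for $r\ge1$
\begin{equation}\label{balls}
\cp(B(x,r))\asymp r^\nu,\qquad E_x[T_{B(x,r)}]\asymp r^{\alpha-\nu},
\end{equation}
as well as the Harnack inequality
\begin{equation}\label{harnack}
\max_{B(x,r)}h\le C\min_{B(x,r)}h\quad\text{if }h\ge0\text{ is harmonic in }B(x,2r).
\end{equation}
(Any fixed ratio of radii gives the ratio $2$, by chaining along geodesics.) Note that \eqref{balls} implies $\cp(K)\le C(\delta(K)\vee1)^\nu$.

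\subsection{The field on the metric graph}
Replace each edge $\{x,y\}$ by a cable of length $1/(2\lambda_{x,y})$, and extend $\phi$ to the continuous free field on the resulting metric graph \cite{Lupu}. Then $E^{\ge0}$ can be realized as the set of edges along which $\phi>0$. For $U\subset G$, let $\widetilde U$ be the union of $U$ and the cables with both ends in $U$.

From now on we treat both signs together. An edge is \emph{open} if $\phi$ has no zero on its closed cable, and a vertex $v$ is \emph{heavy} if $|\phi_v|\ge1$. The \emph{configuration} $\omega$ is the set of open edges and heavy vertices. A \emph{cluster within $U$} is the vertex set of a component of the open subgraph induced on $U$; for $U=G$ we just say \emph{cluster}. Thus $\mathcal C_{x,R}$ consists of the positive clusters within $B(x,R)$ that have at least two vertices. We write $K_v$ for the cluster of $v$, $K_v(r)$ for its cluster within $B(v,r)$, and $A\lr A'$ if some cluster meets both sets. By \eqref{q} and symmetry,
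\begin{equation}\label{arm}
\P(\delta(K_v)\ge r)\le Cr^{-\nu/2},\qquad r>0.
\end{equation}
We use the following five results.

\begin{enumerate}[(a)]
\item\label{soup} \emph{Loop soup} \cite[Proposition~2.1]{Lupu}. One can realize $\phi^2/2$ as the occupation field of the metric graph loop soup of intensity $1/2$, in such a way that the loop clusters are the components of $\{\phi\ne0\}$. Given $|\phi|$, these components have independent uniform signs. Keeping only the loops that avoid a closed set gives the field with zero boundary condition on that set. Since the soup is a Poisson process, increasing functions of $|\phi|$ satisfy the FKG inequality.

\item\label{two} \emph{Two-point function} \cite[Proposition~5.2]{Lupu}. We have
\[
\P(u\lr v)=\tfrac2\pi\arcsin\big(g(u,v)/\sqrt{g(u,u)g(v,v)}\big)\le Cg(u,v).
\]

\item\label{captail} \emph{Cluster capacity} \cite[Theorem~3.7]{DPRcap}. For $T>1/g(v,v)$, the closure of the component of $v$ in $\{\phi\neq0\}$ has capacity at least $T$ with probability $\frac2\pi\arctan((g(v,v)T-1)^{-1/2})$. This capacity is at most $\cp(B(K_v,1))$, which is at most $C\cp(K_v)$ by \eqref{p0} and sweeping. Hence $\P(\cp(K_v)\ge T)\ge cT^{-1/2}$ for $T\ge1$.

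\item\label{markov} \emph{Strong Markov property} \cite[(1.19)]{SzCoupling}. For $y\in U\subset G$, let $\widehat K$ be the closure of the component of $y$ in $\{\phi\ne0\}\cap\widetilde U$. Given $\F=\sigma(\widehat K,\phi|_{\widehat K})$, the field is Gaussian. Its mean is the harmonic extension of $\phi|_{\widehat K}$ that vanishes at infinity, and its covariance is the Green function $g_{\widehat K}$ killed on $\widehat K$.

\item\label{dynkin} \emph{Dynkin's isomorphism} \cite[Theorem~8.1.3]{MR}. For vertices $y\ne z$ and bounded measurable $\Phi$,
\[
\E[\phi_y\phi_z\Phi(\phi^2/2)]=g(y,z)\,\E[\Phi(\phi^2/2+l)].
\]
Here $l$ is the local time field of an independent Brownian motion on the metric graph, started at $y$, conditioned to hit $z$, and killed at its last visit to $z$.
\end{enumerate}

Let $\gamma=\gamma_{y,z}$ be the discrete skeleton of the path in \ref{dynkin}. It equals a given path from $y$ to $z$ with probability $(\lambda_zg(y,z))^{-1}$ times the product of the transition probabilities along that path. In particular, its reversal has the law of $\gamma_{z,y}$. Given $\gamma$, each visit to a vertex $v$ contributes to $l_v$ an independent exponential variable of mean $1/\lambda_v$. Let $\omega\cup\gamma$ be the configuration $\omega$ with the edges of $\gamma$ opened.

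\begin{Lem}\label{L:switch}
For $y\ne z$ and every decreasing function $F\ge0$ of the configuration,
\[
\E\big[1\{y\lr z\}F(\omega)\big]\le Cg(y,z)\,\E\big[F(\omega\cup\gamma_{y,z})\big].
\]
\end{Lem}

\begin{proof}
Averaging over the signs replaces $\phi_y\phi_z$ in \ref{dynkin} by $|\phi_y\phi_z|1\{y\lr z\}$. The identity then extends to all $\Phi\ge0$, and we take $\Phi=F(\omega)/|\phi_y\phi_z|$. The local time $l$ is positive on every cable that $\gamma$ crosses, so
\[
\Phi(\phi^2/2+l)\le F(\omega\cup\gamma)\,(l_yl_z)^{-1/2}.
\]
Given $\gamma$, the variables $l_y$ and $l_z$ dominate independent exponential variables with means at least $c$. Hence $\E[(l_yl_z)^{-1/2}\mid\gamma,\omega]\le C$.
\end{proof}

\subsection{Two moment bounds}

\begin{Lem}\label{L:moments}
Let $y\in G$ and $1\le r\le L$.
\begin{enumerate}[(i)]
\item The number $N$ of $v\in B(y,L)$ with $\delta(K_v)\ge r$ satisfies $\E[N^2]\le CL^{2\alpha}r^{-\nu}$.
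\item The expected number of triples $(u,v,z)\in B(y,L)^3$ with $u,z\in K_v$ and $d(u,v)\le2r$ is at most $CL^{2\Delta}r^\Delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Condition on the cluster of $u$. By \ref{markov} and \ref{soup}, the configuration outside it is dominated by $\omega$. Therefore
\[
\P(\delta(K_u)\ge r,\ \delta(K_v)\ge r)\le\P(u\lr v)+\P(\delta(K_u)\ge r)\,\P(\delta(K_v)\ge r).
\]
Sum over $u$ and $v$, using \ref{two} and \eqref{arm}.

(ii) By exchanging $u$ and $z$, it suffices to count triples with $n:=d(u,v)\le d(z,v)$. The FKG inequality, followed by \ref{markov} for the cluster of $v$, gives
\[
c\,\P(u,z\in K_v)\le\E\big[\phi_u\phi_z1\{u,z\in K_v\}\big]=\E\big[g(u,z)-g_{\widehat K}(u,z)\big].
\]
Let $\varrho=\delta(K_v)+1$ and $B=B(v,\varrho)$. If $\varrho\le n/2$, the last difference is at most
\[
P_u(H_B<\infty)\max_Bg(\cdot,z)\le C(\varrho/n)^\nu g(u,z),
\]
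because $d(u,z)\le2d(v,z)$. It is always at most $g(u,z)$. So \eqref{arm} yields $\P(u,z\in K_v)\le C(n\vee1)^{-\nu/2}g(u,z)$. Summing over $z$, then $u$, then $v$ gives $CL^{\alpha-\nu}r^\Delta L^\alpha$.
\end{proof}

\section{Volume and capacity of local clusters}\label{sec:local}

A set $S\subset G$ is \emph{$\ell$-rich at $z$} if $S\cap B(z,\ell)$ has capacity at least $c_1\ell^\nu$ and contains at least $c_1\ell^\Delta$ heavy vertices. The constant $c_1$ is chosen in Lemma~\ref{L:walk}. For $H\subset G$, we call $S$ \emph{$(\ell,H)$-poor} if it is $\ell$-rich at no point of $H$. Subsets of poor sets are poor. A deterministic set $H$ is \emph{$\ell$-dense} if $B(H,10\ell)=G$. We take $H=G$ in all applications but one.

\begin{Prop}\label{P:local}
\begin{enumerate}[(i)]
\item If $r,r'\ge1$ and $d(y_0,z_0)\ge8(r\vee r')$, then
\begin{equation}\label{boxbox}
\P\big(B(y_0,r)\lr B(z_0,r')\big)\le C(rr')^{\nu/2}d(y_0,z_0)^{-\nu}.
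\end{equation}
\item There is a constant $\ell_0\geq1$ such that, if $\ell\ge\ell_0$, $H$ is $\ell$-dense, $y\in G$ and $1\le r\le L/100$, then
\begin{equation}\label{poor}
\P\big(\exists v\in B(y,3L):\ \delta(K_v)\ge L/2,\ K_v(r)\text{ is $(\ell,H)$-poor}\big)\le C(L/r)^\alpha e^{-cr/\ell}.
\end{equation}
\end{enumerate}
\end{Prop}

We first show that the walk of Lemma~\ref{L:switch} is very likely to collect a rich set. We then sum over its endpoints with suitable weights.

\subsection{Clusters collected by a walk}
Let $\omega^z\subset\omega$ be the configuration defined by the occupation field of the loops contained in $\widetilde B(z,\ell)$. These configurations are independent for disjoint balls.

\begin{Lem}\label{L:seed}
Let $\ell\ge\ell_0$ and $z\in G$. With probability at least $c$, the configuration $\omega^z$ has at least $c\ell^\Delta$ heavy vertices whose $\omega^z$-clusters have capacity at least $c\ell^\nu$.
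\end{Lem}

\begin{proof}
Let $N$ count the heavy $v\in B(z,\ell/4)$ with $\cp(K_v)\ge\eps\ell^\nu$ and $\delta(K_v)<\ell/4$. By FKG, \ref{captail} and \eqref{arm}, each $v$ is counted with probability at least $(c\eps^{-1/2}-C)\ell^{-\nu/2}$, provided $\eps\ell^\nu\ge1$. Fix $\eps$ small and then $\ell_0$ large, so that $\E[N]\ge c\ell^\Delta$.

Every counted vertex has $\delta(K_v)\ge c\ell$, so $\E[N^2]\le C\ell^{2\Delta}$ by Lemma~\ref{L:moments}(i). The Paley--Zygmund inequality gives $\P(N\ge c\ell^\Delta)\ge c$. Finally, all loops in the cluster of a counted vertex lie in $\widetilde B(z,\ell)$. Such a vertex is therefore heavy in $\omega^z$, and has the same cluster there.
\end{proof}

\begin{Lem}\label{L:walk}
Let $\ell\ge\ell_0$, let $H$ be $\ell$-dense, and let $1\le r\le d(y,z)/4$. In $\omega\cup\gamma_{y,z}$, the set $K_y(r)$ is $(\ell,H)$-poor with probability at most $Ce^{-cr/\ell}$.
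\end{Lem}

\begin{proof}
Up to the time $T=T_{B(y,r)}$, the law of $\gamma$ has density $g(X_T,z)/g(y,z)\le C$ with respect to $P_y$. We may thus replace $\gamma$ by an independent walk $X$ stopped at $T$.

Let $b=50C_1\ell$. For $1\le i\le r/b-1$, let $T_i=T_{B(y,ib)}$ and choose $z_i\in H$ within distance $10\ell$ of $X_{T_i}$. The ball $B(z_i,10C_1\ell)$ lies in the annulus $A_i=\{v:|d(y,v)-ib|<b/2\}$. These annuli are disjoint subsets of $B(y,r)$. Let $S_i$ be the union of the $\omega^{z_i}$-clusters that $X$ visits between $T_i$ and its next exit from $B(z_i,10C_1\ell)$. Then $S_i\subset K_y(r)$.

Condition on $X$ up to $T_i$ and on the loops contained in $\widetilde A_1,\dots,\widetilde A_{i-1}$. With probability at least $c$, the event of Lemma~\ref{L:seed} occurs at $z_i$. Given such an $\omega^{z_i}$, each of the vertices provided by that lemma belongs to $S_i$ with probability at least $c$, by \eqref{hit}. The proportion of them that lie in $S_i$ is at most $1$ and has mean at least $c$, so it exceeds $c/2$ with probability at least $c/2$. In that case $S_i$ is $\ell$-rich at $z_i$ in $\omega^{z_i}$, for a suitable $c_1$. Hence all trials fail with probability at most $(1-c)^{r/b-2}$.
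\end{proof}

In particular, in $\omega\cup\gamma_{y,z}$ we have $\P(|K_y(r)|<c_1\ell^\Delta)\le Ce^{-cr/\ell}$ for all $\ell\ge\ell_0$. Since $|K_y(r)|\ge1$, integrating this tail gives
\begin{equation}\label{negative}
\E\big[|K_y(r)|^{-6}\big]\le Cr^{-6\Delta}\quad\text{in }\omega\cup\gamma_{y,z},\qquad0<r\le d(y,z)/4,
\end{equation}
where the case $r<1$ is trivial.

\subsection{Proof of Proposition~\ref{P:local}}
We give a vertex a large weight when its local clusters are small. Define
\[
Z_y^r=1+\sum_{k\ge0}8^{-\Delta k}\,\frac{r^{2\Delta}}{|K_y(2^{-k}r)|^2}.
\]
This is a decreasing function of the configuration. In $\omega\cup\gamma_{y,z}$ with $d(y,z)\ge4r$, the $k$-th term has $L^3$-norm at most $C2^{-\Delta k}$ by \eqref{negative}. So $\|Z_y^r\|_3\le C$ there.

On the other hand, in every configuration and for every $v$,
\begin{equation}\label{doubling}
\sum_{y\in K_v(r)}Z_y^r\ge cr^\Delta.
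\end{equation}
To see this we use the familiar device of a first doubling scale. Let $n_k=|K_v(2^{-k}r)|$, and let $k$ be the first index with $n_{k+1}\ge8^{-\Delta}n_k$. It exists because $n_k=1$ for large $k$, and it satisfies $n_k\le8^{-\Delta k}n_0$. Each of the $n_{k+1}$ vertices $y\in K_v(2^{-k-1}r)$ has $K_y(2^{-k-1}r)\subset K_v(2^{-k}r)$. So the sum in \eqref{doubling} is at least
\[
n_0+n_{k+1}8^{-\Delta(k+1)}\frac{r^{2\Delta}}{n_k^2}\ \ge\ n_0+64^{-\Delta}\frac{r^{2\Delta}}{n_0}\ \ge\ 8^{-\Delta}r^\Delta.
\]

(i) Suppose that $v\in B(y_0,r)$ is connected to $v'\in B(z_0,r')$. Applying \eqref{doubling} at $v$ and at $v'$ gives
\begin{equation}\label{sum}
\sum_{y\in B(y_0,2r)}\ \sum_{z\in B(z_0,2r')}1\{y\lr z\}\,Z_y^rZ_z^{r'}\ge c(rr')^\Delta.
\end{equation}
In this sum $d(y,z)\ge d(y_0,z_0)/2\ge4(r\vee r')$. By Lemma~\ref{L:switch}, H\"older's inequality and reversibility of $\gamma$, each term has expectation at most $Cd(y_0,z_0)^{-\nu}$. There are at most $C(rr')^\alpha$ terms, so Markov's inequality gives \eqref{boxbox}.

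(ii) Suppose in addition that $K_v(2r)$ is poor. Then $K_y(r)$ is poor for every $y\in K_v(r)$. Thus \eqref{sum} still holds after inserting the decreasing factor $1\{K_y(r)\text{ is poor}\}$. By Lemma~\ref{L:walk}, the same computation with $r'=r$ gives, for $d(y_0,z_0)\ge8r$,
\[
\P\big(\exists v\in B(y_0,r):\ v\lr B(z_0,r),\ K_v(2r)\text{ is poor}\big)\le Ce^{-cr/\ell}.
\]
To prove \eqref{poor} we may assume $r\ge2\ell$, and we use this bound with $r/2$ in place of $r$. Cover $B(y,3L)$ by $C(L/r)^\alpha$ balls $B(y_0,r/2)$. A cluster of diameter at least $L/2\ge50r$ that meets such a ball also meets $\{v:5r\le d(y_0,v)\le6r\}$. This annulus is covered by $C$ balls $B(z_0,r/2)$ with $d(y_0,z_0)\ge4r$. A union bound concludes the proof.\qed

\section{Absence of long paths near a sphere}\label{sec:layer}

The bound \eqref{poor} applies to a cluster within $B(x,R)$ as soon as one of its vertices is at some distance from the boundary. The next result provides such a vertex.

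\begin{Prop}\label{P:layer}
Let $x,y_0\in G$ and $1\le\rho\le L\le R$. The probability that
\[
\{v\in B(y_0,2L):|d(x,v)-R|\le\rho/2\}
\]
contains an open path of diameter at least $L/2$ is at most $C\exp(-c(L/\rho)^c)$.
\end{Prop}

The idea is to explore the cluster $K$ of such a path within a thin layer. By Proposition~\ref{P:local}, the full cluster spills out of the layer near every point of $K$. So the conditional mean of the field is large somewhere near every point of $K$, and a Harnack inequality (Lemma~\ref{L:across}) makes it large all around $K$. By Lemma~\ref{L:sinh}, this has a cost exponential in the capacity.

\subsection{The cost of a large conditional mean}
Let $U\subset G$ be finite and $y\in U$. Let $K$ be the cluster of $y$ within $U$, and let $\F$ be as in \ref{markov}. Define
\begin{equation}\label{h}
h(v)=\sgn(\phi_y)\,\E[\phi_v\mid\F]=\E\big[|\phi_v|1\{v\in K_y\}\bigm|\F\big],\qquad v\in G.
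\end{equation}
The two expressions agree because flipping the signs of all components of $\{\phi\ne0\}$ other than that of $y$ preserves $\P$ and does not change $(\widehat K,\phi|_{\widehat K})$. Thus $h\ge0$. By \ref{markov}, $h$ is harmonic at every vertex outside $U\cap B(K,1)$. We write $\langle f,f'\rangle=\sum_{v\in G}f(v)f'(v)$.

\begin{Lem}\label{L:sinh}
For all $a>0$ and $w\ge1$, the set $W=B(K,w)$ satisfies
\[
\E\big[\sinh\big(a\langle e_W,h\rangle\big)\,e^{-a^2\cp(W)/2}\big]\le Ca.
\]
\end{Lem}

\begin{proof}
Let $V=B(U,w)$ and $Y=\langle e_V,\phi\rangle$. Then $Y$ has variance $\cp(V)$ and covariance $1$ with $\phi_y$. The Cameron--Martin formula gives
\[
\E\big[\sgn(\phi_y)\,e^{aY-a^2\cp(V)/2}\big]=\E[\sgn(\phi_y+a)]\le Ca.
\]
Given $\F$, the variable $Y$ is Gaussian. By sweeping, its mean is $\sgn(\phi_y)\langle e_W,h\rangle$. Its variance is
\[
\langle e_V,g_{\widehat K}e_V\rangle\ge\langle e_V,g_We_V\rangle=\cp(V)-\cp(W),
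\]
where $g_W$ is killed on $W$. Take the conditional expectation in the first display and average over $\phi\mapsto-\phi$, which leaves $W$ and $h$ unchanged. This produces the hyperbolic sine. Since it is non-negative, we may then insert the lower bound on the variance.
\end{proof}

\subsection{A Harnack inequality across the layer}
Let $\kappa=2(\nu+\Delta+2)/\nu>2$. We work with parameters satisfying
\begin{equation}\label{scales}
C\le m\le\rho,\qquad w=\lceil m^\kappa\rho\rceil\le R/2,\qquad\ell=w/m,
\end{equation}
so that $\rho\ll\ell\ll w$, and with a set $U\subset\{v:|d(x,v)-R|\le\rho\}$. The next lemma is deterministic. It says that a subset of $U$ cannot separate two points unless its neighborhood is large for a certain measure, which does not depend on the subset.

\begin{Lem}\label{L:across}
Let $d(z,z')\le3w$ and $d(z',U)\ge\ell/2$. There is a finitely supported measure $\mu=\mu_{z,z'}$ on $G$ with
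\begin{equation}\label{spread}
\mu(B(v,r))\le C\min\{1,(r/w)^\nu\},\qquad v\in G,\ r\ge1,
\end{equation}
for which the following holds. If $K\subset U$ satisfies $d(z,K)\ge3w/4$ and $\mu(B(K,5\rho))\le m^{-\nu-1}$, and if $h\ge0$ is harmonic outside $U\cap B(K,1)$, then $h(z)\ge m^{-C}h(z')$.
\end{Lem}

\begin{proof}
\emph{The measure.} Let $Q=B(z,4C_1w)$ and $B'=B(z',\ell/8)$. For $u\in U\cap Q$, fix a geodesic $u=u_0,u_1,\dots$ from $u$ to $x$, and a point $\pi(u)\in\Lambda_{w/8}$ within distance $w/8$ of $u_w$. The set $\Pi=\pi(U\cap Q)$ has $n\le C$ elements. For $J\subset\Pi$, let
\[
S_J^+=B'\cup\pi^{-1}(J),\qquad S_J^-=\{z\}\cup\pi^{-1}(\Pi\setminus J).
\]
Start the walk at $z$, and let $\tau$ be its entrance time in $S_J^+$. The event $E_J=\{\tau<T_Q\}$ has probability at least $cm^{-\nu}$, by \eqref{hit} applied to $B'$. On $E_J$, let $\sigma$ be the last time in $[0,\tau]$ at which the walk is in $S_J^-$. Strictly between $\sigma$ and $\tau$, the walk avoids $U$. Set
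\[
\mu(v)=1\{d(z,v)>w/2\}\sum_{J\subset\Pi}\big(P_z(E_J,\,X_\sigma=v)+P_z(E_J,\,X_\tau=v)\big).
\]
The walk hits $B(v,r)\setminus B(z,w/2)$ with probability at most $C(r/w)^\nu$, so \eqref{spread} holds.

\emph{Comparison along geodesics.} Let $K$ and $h$ be as in the statement. Call $u$ \emph{free} if $d(u,K)>5\rho$. For free $u\in U\cap Q$ and $i\le w$,
\[
d(u_i,K)\ge\max\{5\rho-i,\ i-2\rho\}\ge(\rho+i)/3.
\]
So $h$ is harmonic in $B(u_i,(\rho+i)/4)$, and $C\log m$ applications of \eqref{harnack} lead from $u$ to $\pi(u)$. Hence, with $\Gamma=m^C$,
\begin{equation}\label{chain}
\Gamma^{-1}h(\pi(u))\le h(u)\le\Gamma h(\pi(u))\ \text{ for free }u\in U\cap Q,\qquad h\ge\Gamma^{-1}h(z')\ \text{ on }B'.
\end{equation}

\emph{A gap in the values of $h$.} Let $M=\Gamma^2m^{\kappa\alpha+\nu+1}$, and suppose for contradiction that $h(z)<M^{-n-1}h(z')$. Among the $n+1$ intervals $(b/M,b]$ with $b=M^{-j}h(z')$, $0\le j\le n$, one contains no value of $h|_\Pi$. Fix this $b$, and take $J=\{p\in\Pi:h(p)>b\}$. By \eqref{chain},
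\[
h\le\Gamma b/M\ \text{ at free points of }S_J^-,\qquad h\ge b/\Gamma\ \text{ at free points of }S_J^+.
\]
Let $E'$ be the event that $E_J$ occurs and that $X_\sigma$ and $X_\tau$ are both free. All points of $B(z,w/2)$ are free, so
\begin{equation}\label{lower}
P_z(E')\ge cm^{-\nu}-\mu(B(K,5\rho))\ge cm^{-\nu}.
\end{equation}

To bound $P_z(E')$ from above, let $\theta_0=0$, and let $\theta_{i+1}$ be the first exit time from $B(X_{\theta_i},\rho)$ after $\theta_i$. By \eqref{balls}, each of these steps takes conditional expected time at least $c\rho^{\alpha-\nu}$. The steps with $\theta_i<T_Q$ are completed within $B(z,5C_1w)$. So their expected number is at most $C(w/\rho)^{\alpha-\nu}\le Cm^{\kappa\alpha}$.

On $E'$, take $i$ with $\theta_i\le\sigma<\theta_{i+1}$. Then $\theta_i<T_Q$, and $h(X_{\theta_i})\le C\Gamma b/M$ by \eqref{harnack}. From $\theta_i$ to $\sigma$ the walk stays in $B(X_\sigma,2\rho)$, and afterwards it avoids $U$ until time $\tau$. It therefore reaches $\{h\ge b/\Gamma\}$ through vertices at which $h$ is harmonic. Given the walk up to $\theta_i$, this has probability at most $C\Gamma^2/M$, by the maximal inequality for non-negative martingales. Summing over $i$ gives $P_z(E')\le Cm^{-\nu-1}$. For $m\ge C$ this contradicts \eqref{lower}.
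\end{proof}

\subsection{Proof of Proposition~\ref{P:layer}}
The event is increasing in $\rho$. Replacing $\rho$ by $\sqrt{\rho L}$, we may assume that $\rho\ge L/\rho$. Let $m=(L/\rho)^\zeta$, where the constant $\zeta\in(0,1/(2\kappa)]$ is fixed in Step~2. We show that the probability is at most $Ce^{-cm}$, and we may assume that $m$ is large. Then \eqref{scales} holds, $w\le L/100$ and $\rho/m\ge\ell_0$. Let
\[
U=\{v\in B(y_0,3L):|d(x,v)-R|\le\rho\}.
\]
Call a pair $z,z'\in\Lambda_\rho\cap B(y_0,4L)$ \emph{admissible} if $d(z,z')\le3w$ and $d(z',U)\ge\ell/2$. There are at most $Cm^{2\alpha/\zeta}$ such pairs.

\medskip
\emph{Step 1: a likely event.} Let $\A$ be the event that every $v\in U$ with $\delta(K_v)\ge L/2$ has the following properties:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $K_v(\rho/2)$ contains at least $c_1(\rho/m)^\Delta$ heavy vertices;
\item\label{A2} $K_v(w)$ contains at least $c_1\ell^\Delta$ heavy vertices at distance at least $\ell$ from $U$;
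\item\label{A3} $\mu_{z,z'}(B(K_v\cap U,5\rho))\le m^{-\nu-1}$ for all admissible pairs.
\end{enumerate}
We claim that $\P(\A^c)\le Ce^{-cm}$. For \ref{A1}, apply \eqref{poor} with $H=G$ and with $\rho/m$ in place of $\ell$. For \ref{A2}, apply it with $H=\{v:d(v,U)\ge2\ell\}$. This set is $\ell$-dense, since from any vertex outside it, $\lceil6\ell\rceil$ steps towards $x$ lead into it.

For \ref{A3}, fix $\mu=\mu_{z,z'}$ and let $f(v)=\rho^{-\alpha}\mu(B(v,6\rho))$. By \eqref{G}, \eqref{spread} and a dyadic decomposition,
\[
\operatorname{Var}\langle f,\phi\rangle\le C\sum_{u,u'}\mu(u)\mu(u')(\rho\vee d(u,u'))^{-\nu}\le Cw^{-\nu}\log m.
\]
Suppose that \ref{A1} holds for all relevant vertices, but that \ref{A3} fails for $\mu$ and some $v$. For each $u\in B(K_v\cap U,5\rho)$, the ball $B(u,6\rho)$ contains at least $c_1(\rho/m)^\Delta$ heavy vertices of $K_v$. By the choice of $\kappa$,
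\[
\sum_{v'\in K_v}f(v')|\phi_{v'}|\ge c_1m^{-\nu-1-\Delta}\rho^{-\nu/2}\ge c_1m\,w^{-\nu/2}.
\]
Given $|\phi|$, the sign of $K_v$ is uniform and independent of the other signs. So $|\langle f,\phi\rangle|\ge c_1mw^{-\nu/2}$ with conditional probability at least $1/2$. The Gaussian tail bound shows that our supposition has probability at most $4\exp(-cm^2/\log m)$. A union bound over admissible pairs proves the claim.

\medskip
\emph{Step 2: exploring from one vertex.} Fix $y\in U$, and let $K$, $\F$ and $h$ be as in \eqref{h}. Let $D_y=\{\delta(K)\ge L/2\}$. We show that
\begin{equation}\label{step2}
\P\big(D_y,\ \P(\A\mid\F)\ge\tfrac12\big)\le C\rho^{-\nu/2}e^{-m/2}.
\end{equation}
We work on the event on the left. Since $K$ is $\F$-measurable and $K\subset K_y\cap U$, property \ref{A3} forces $\mu_{z,z'}(B(K,5\rho))\le m^{-\nu-1}$ for all admissible pairs, almost surely.

Let $d(u,K)=w$, and pick $v\in K$ with $d(u,v)=w$. By \eqref{h} and \ref{A2}, the sum of $h(v')$ over all $v'\in B(v,w)$ with $d(v',U)\ge\ell$ is at least $c_1\ell^\Delta/2$. So one such $v'$ has $h(v')\ge cm^{-\Delta}w^{-\nu/2}$. Choose $z,z'\in\Lambda_\rho$ within distance $\rho$ of $u$ and $v'$ respectively. This pair is admissible, and $d(z,K)\ge3w/4$. Lemma~\ref{L:across}, together with \eqref{harnack} around $u$ and $v'$, gives
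\[
h(u)\ge a:=m^{-C_2}w^{-\nu/2},
\]
where $C_2$ does not depend on $\zeta$. The equilibrium measure of $W=B(K,w)$ is carried by such vertices $u$. Hence $\langle e_W,h\rangle\ge a\cp(W)$.

Next we bound $\cp(W)$ from below. The connected set $K$ has vertices at distances $3jw$ from $y$, for $1\le j\le k=\lfloor L/(12w)\rfloor$. The uniform probability on the union of the balls of radius $w$ around them has energy at most $Cw^{-\nu}k^{-1}\sum_{j\le k}j^{-\nu}\le Cw^{-\nu}k^{-c}$. Since $k\ge c(L/\rho)^{1/2}=cm^{1/(2\zeta)}$, we can fix $\zeta$ so small that $a^2\cp(W)\ge m$ for large $m$. The integrand in Lemma~\ref{L:sinh} is then at least $e^{m/2}/4$. As $a\le\rho^{-\nu/2}$, this proves \eqref{step2}.

\medskip
\emph{Step 3: summing over the starting vertex.} Since $D_y\in\F$,
\[
\P\big(D_y,\ \P(\A\mid\F)<\tfrac12\big)\le2\,\P(D_y\cap\A^c).
\]
The variable $N=\sum_{y\in U}1_{D_y}$ has $\|N\|_2\le CL^\Delta$ by Lemma~\ref{L:moments}(i). Using \eqref{step2} and the Cauchy--Schwarz inequality, we get
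\[
\E[N]\le CL^\alpha\rho^{-\nu/2}e^{-m/2}+2\|N\|_2\,\P(\A^c)^{1/2}\le CL^\alpha\rho^{-\nu/2}e^{-cm}.
\]
Suppose that $\A$ occurs and that a path as in the proposition exists. Its cluster within $U$ contains $K_v(\rho/2)$ for any vertex $v$ of the path, so $N\ge c_1(\rho/m)^\Delta$ by \ref{A1}. By Markov's inequality, such a path exists with probability at most
\[
\P(\A^c)+Cm^\Delta(L/\rho)^\alpha e^{-cm}\le Ce^{-cm}.
\]
This completes the proof.\qed

\section{Equivalence and number of macroscopic clusters}\label{sec:equiv}

\subsection{Proof of Theorem~\ref{T:local}}
We prove the statement for clusters within $B(x,R)$ of either sign. We may assume that $\eps$ is small. We may also assume that $\eps L\ge c$, since every non-empty set has volume at least $1$ and capacity at least $c$. Let $\rho=\sqrt\eps\,L$. Let $\ell=C\eps L$, with $C$ so large that $\ell\ge\ell_0$, $c_1\ell^\Delta\ge(\eps L)^\Delta$ and $c_1\ell^\nu\ge(\eps L)^\nu$.

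Any $K$ as in the theorem contains an open path in $B(y,2L)$ of diameter at least $L/2$. Outside the event of Proposition~\ref{P:layer}, this path has a vertex $v$ with $d(x,v)<R-\rho/2$. Then $K_v(\rho/2)\subset K\cap B(y,3L)$. Outside the event in \eqref{poor}, with $r=\rho/2$ and $H=G$, the set $K_v(\rho/2)$ is $\ell$-rich at some point, which gives both bounds. The two exceptional events have total probability at most $C\exp(-c\eps^{-c})$.\qed

\subsection{Proof of \texorpdfstring{\eqref{equiv}}{the inclusions}}
We start with two first moment bounds. All maxima and sums over $K$ run over $\mathcal C_{x,R}$.

For $\rho\ge\rr$, let $N_{r,\rho}$ count the pairs $y,z\in\Lambda_r\cap B(x,2R)$ with $d(y,z)\le3\rho$ and $B(y,r)\lr B(z,r)$. Summing \eqref{boxbox} over dyadic shells gives
\begin{equation}\label{pairs}
\E\Big[\max_{K:\,\delta(K)\le\rho}|K|_r^2\Big]\le\E[N_{r,\rho}]\le C(R/\rr)^\alpha(\rho/\rr)^{\alpha-\nu}.
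\end{equation}
Next, the balls $B(y,r)$, $y\in\Lambda_r$, cover $G$ with bounded overlap. By the Cauchy--Schwarz inequality, $|K|^2\le C|K|_r\,|\{(u,v)\in K^2:d(u,v)\le2\rr\}|$. Multiplying by $|K|$ and applying Lemma~\ref{L:moments}(ii), we obtain
\begin{equation}\label{triples}
\E\Big[\max_K|K|^3/|K|_r\Big]\le CR^{2\Delta}\rr^\Delta.
\end{equation}

Let $\xi=s^{1/7}$. Since $s<ct^C$, we may assume that $\xi\le ct$ and $\xi^{(\alpha-\nu)/2}\le t^{2\Delta}$. With probability at least $1-Cs^c$, every $K\in\mathcal C_{x,R}$ has the following four properties.
\begin{enumerate}[label=(\roman*)]
\item\label{E1} $|K|_r\le(R/(s\rr))^\Delta$. By \eqref{pairs} with $\rho=2R$, this fails with probability at most $Cs^{2\Delta}$.
\item\label{E2} If $|K|_r\ge(tR/\rr)^\Delta$, then $\delta(K)\ge\xi R$. By \eqref{pairs} with $\rho=\xi R$, this fails with probability at most $Ct^{-2\Delta}\xi^{\alpha-\nu}$.
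\item\label{E3} If $\delta(K)\ge\xi R$, then $|K|\ge(\xi^2R)^\Delta$ and $\cp(K)\ge(\xi^2R)^\nu$. This is Theorem~\ref{T:local} with $L=\xi R$ and $\eps=\xi$, and a union bound over $C\xi^{-\alpha}$ centers.
\item\label{E4} $|K|_r\ge\xi^\Delta|K|^3R^{-2\Delta}\rr^{-\Delta}$. By \eqref{triples}, this fails with probability at most $C\xi^\Delta$.
\end{enumerate}
Let $K\in\Mac^t_{x,R}(\Xt)$. Then $\delta(K)\ge\xi R$. This is clear for $\Xt=\Dia$, and it follows from \eqref{balls} for $\Xt=\Capa$ and from \ref{E2} for $\Xt=\Vol_r$. Now \ref{E3} and \ref{E4} give $\cp(K)\ge(sR)^\nu$ and $|K|_r\ge(\xi^7R/\rr)^\Delta=(sR/\rr)^\Delta$. Together with \ref{E1}, this places $K$ in $\Mac^s_{x,R}(\Yt)$ for all three choices of $\Yt$.\qed

\subsection{Proof of \texorpdfstring{\eqref{count}}{the counting bounds}}
\emph{Upper bound.} By Markov's inequality, it suffices to show that $\E|\Mac^s_{x,R}(\Xt)|\le Cs^{-\alpha}$.

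Let $L=sR\ge1$ and $y\in G$. Consider the members of $\Mac^s_{x,R}(\Dia)$ that meet $B(y,L)$. Let $V$ be the least value of $|K\cap B(y,3L)|$ among them, with $V=\infty$ if there are none. Their number is at most $N/V$, where $N$ counts the $v\in B(y,3L)$ with $\delta(K_v)\ge L$. Lemma~\ref{L:moments}(i) gives $\|N\|_2\le CL^\Delta$, and Theorem~\ref{T:local} gives $\|1/V\|_2\le CL^{-\Delta}$. So $\E[N/V]\le C$. Covering $B(x,R)$ by $Cs^{-\alpha}$ balls $B(y,L)$ settles the case $\Xt=\Dia$.

The case $\Xt=\Capa$ follows, because $\Mac^s_{x,R}(\Capa)\subset\Mac^{cs}_{x,R}(\Dia)$. For $\Xt=\Vol_0$, it remains to count the $K$ with $|K|\ge L^\Delta$ and $\delta(K)<L$. They are disjoint, so there are at most $L^{-2\Delta}N_{0,L}$ of them. By \eqref{pairs}, this has expectation at most $Cs^{-\alpha}$.

\medskip
\emph{Lower bound.} Fix $\eps>0$. Call $B(y,\ell)$ \emph{$\theta$-good} if it contains an entire cluster $K$ with $\delta(K)\ge\theta\ell$, $\cp(K)\ge(\theta\ell)^\nu$ and $|K|\ge(\theta\ell)^\Delta$. We claim that for some $\theta=\theta(\eps)>0$, every ball of radius $\ell\ge1/\theta$ is $\theta$-good with probability at least $1-3\eps$. We choose three parameters in turn, each at the cost of an event of probability at most $\eps$.

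First, cover the sphere of radius $\lfloor\ell\rfloor$ around $y$ by $C$ balls of radius $\ell/100$. By \eqref{boxbox}, for small $\theta_1$ no cluster meets both $B(y,\theta_1\ell)$ and $B(y,\ell)^c$. Second, for $\theta_2$ much smaller than $\theta_1$, the ball $B(y,\theta_1\ell)$ contains many disjoint balls of radius $\theta_2\ell$. By Lemma~\ref{L:seed} and independence, one of them meets a cluster of diameter at least $L=c\theta_2\ell$. This cluster lies in $B(y,\ell)$. Third, apply Theorem~\ref{T:local} in $B(y,\ell)$, for both signs, with this $L$ and a union bound over $C\theta_2^{-\alpha}$ centers. For small $\theta$ it gives the required volume and capacity, and the claim follows.

If $s^\alpha>\eta$, the lower bound in \eqref{count} is zero. So assume $s^\alpha\le\eta$, with $\eta$ small in terms of $\eps$. Then $B(x,R)$ contains $n\ge c(\theta/s)^\alpha$ disjoint balls of radius $\ell=sR/\theta$. By Markov's inequality, at least $n/2$ of them are $\theta$-good, with probability at least $1-6\eps$.

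Given $|\phi|$, choose one cluster as above in each good ball. These clusters have independent uniform signs, and $n\ge c\theta^\alpha/\eta$ is large. So at least $n/8\ge\eta s^{-\alpha}$ of them are positive, with conditional probability at least $1-\eps$. By \ref{E1} with $r=0$, they all have volume at most $(R/s)^\Delta$, except with probability $Cs^{2\Delta}\le\eps$. They then belong to $\Mac^s_{x,R}(\Xt)$ for each $\Xt\in\{\Dia,\Capa,\Vol_0\}$. As $\eps$ was arbitrary, this proves \eqref{count} and completes the proof of Theorem~\ref{T:main}.\qed

\begin{thebibliography}{99}
\small

\bibitem{Barlow} M.~T. Barlow. Which values of the volume growth and escape time exponent are possible for a graph? \emph{Rev. Mat. Iberoamericana} 20, 2004.

\bibitem{CDarm} Z.~Cai and J.~Ding. One-arm probabilities for metric graph Gaussian free fields below and at the critical dimension. arXiv:2406.02397.

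\bibitem{CDtwo} Z.~Cai and J.~Ding. Heterochromatic two-arm probabilities for metric graph Gaussian free fields. arXiv:2510.20492.

\bibitem{CDsep} Z.~Cai and J.~Ding. Separation and cut edge in macroscopic clusters for metric graph Gaussian free fields. arXiv:2510.20516.

\bibitem{CDscaling} Z.~Cai and J.~Ding. Scaling limit of critical loop soup clusters in three, four, and five dimensions. arXiv:2609.08702.

\bibitem{CGLZ} Z.~Cai, H.~Guo, X.~Li and Y.~Zeng. Capacity for critical level-set percolation of the metric-graph Gaussian free field. arXiv:2612.23975.

\bibitem{DW} J.~Ding and M.~Wirth. Percolation for level-sets of Gaussian free fields on metric graphs. \emph{Ann. Probab.} 48, 2020.

\bibitem{DPRgeo} A.~Drewitz, A.~Pr\'evost and P.-F. Rodriguez. Geometry of Gaussian free field sign clusters and random interlacements. \emph{Probab. Theory Related Fields}; arXiv:1811.05970.

\bibitem{DPRcap} A.~Drewitz, A.~Pr\'evost and P.-F. Rodriguez. Cluster capacity functionals and isomorphism theorems for Gaussian free fields. \emph{Probab. Theory Related Fields} 183, 2022.

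\bibitem{DPRarm} A.~Drewitz, A.~Pr\'evost and P.-F. Rodriguez. Critical one-arm probability for the metric Gaussian free field in low dimensions. arXiv:2405.17417.

\bibitem{DPRvol} A.~Drewitz, A.~Pr\'evost and P.-F. Rodriguez. Cluster volumes for the Gaussian free field on metric graphs. arXiv:2412.06772.

\bibitem{DPR} A.~Drewitz, A.~Pr\'evost and P.-F. Rodriguez. Fractal dimension of critical Gaussian free field sign clusters. arXiv:2610.03703.

\bibitem{GT} A.~Grigor'yan and A.~Telcs. Sub-Gaussian estimates of heat kernels on infinite graphs. \emph{Duke Math. J.} 109, 451--510, 2001. Correction to Section~10 by A.~Grigor'yan, 2004, \url{https://www.math.uni-bielefeld.de/~grigor/corr.pdf}.

\bibitem{Lupu} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44, 2016.

\bibitem{LW} T.~Lupu and W.~Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \emph{Probab. Theory Related Fields} 171, 2018.

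\bibitem{MR} M.~B. Marcus and J.~Rosen. \emph{Markov Processes, Gaussian Processes, and Local Times}. Cambridge University Press, 2006.

\bibitem{SzBook} A.-S. Sznitman. \emph{Topics in Occupation Times and Gaussian Free Fields}. European Mathematical Society, 2012.

\bibitem{SzCoupling} A.-S. Sznitman. Coupling and an application to level-set percolation of the Gaussian free field. \emph{Electron. J. Probab.} 21, 2016.

\bibitem{Werner} W.~Werner. A switching identity for cable-graph loop soups and Gaussian free fields. arXiv:2502.06754.

\end{thebibliography}
\end{document}
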